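\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathbf M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Monge--Amp\`ere Functions Need Not Be Strongly Approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In each dimension $n\geq 4$ we construct a Lipschitz Monge--Amp\`ere function which is not a limit of $C^2$ functions with locally $L^1$-bounded Hessian minors. This answers a question of Fu. The gradient cycle of the example is built from tropical Lagrangian sections, two of which overlap along their Newton polytope and cancel. We also show that approximation can fail on every open set.
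\end{abstract}

\section{Introduction}

\subsection{Monge--Amp\`ere Functions and Lagrangian Cycles}

The graph of the differential of a $C^2$ function $f$ on $U\subset\RR^n$ is a Lagrangian submanifold of $T^*U$. Its area is comparable to the sum of the $L^1$ norms of the minors of the Hessian $D^2f$. Fu introduced \emph{Monge--Amp\`ere functions} as the nonsmooth functions for which this graph can be completed to a Lagrangian integral cycle $\DD(f)$ \cite{Fu89}. They are the counterparts, among functions, of the singular sets which have a normal cycle and hence curvature measures \cite{Fu94}. Jerrard extended the theory from Lipschitz to Sobolev functions \cite{Jer10}.

The main source of examples is the compactness theorem for integral currents. A limit of $C^2$ functions whose Hessian minors are locally bounded in $L^1$ is called \emph{strongly approximable}, and every such function is Monge--Amp\`ere. Convex functions and functions in $W^{2,n}_{loc}$ are strongly approximable. By a theorem of Pokorn\'y and Rataj, so are differences of convex functions \cite{PR13}. It is for this class that Fu extended Alexandrov's theorem on second derivatives \cite{Fu11}. The converse is a basic question of Fu's theory (see the discussions in \cite{Fu11,Fu17}):
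\begin{center}
\emph{Is every Monge--Amp\`ere function strongly approximable?}
\end{center}
For $n=1$ the answer is yes, by mollification. To our knowledge the question has been open in every dimension $n\geq2$.

The closest negative results concern maps which are not gradients. Giaquinta, Modica and Sou\v cek found graphs of finite mass which cannot be approximated in area by smooth graphs \cite{GMS93}. Mucci found graphs which cannot even be approximated with bounded area \cite{Muc98}. For polyhedral surfaces, Brehm and K\"uhnel studied the curvature which a smooth approximation is forced to carry \cite{BK82}. Piecewise linear functions cannot themselves be counterexamples, since they are locally differences of convex functions.

Our construction has a parallel in tropical Lagrangian geometry. Hicks lifts a tropical hypersurface to a Lagrangian by taking two Lagrangian sections which agree over large regions and deleting their overlap \cite{Hic20}. One of these is the section of a tropical polynomial, and it projects in the fiber direction onto the Newton polytope. A similar cancellation occurs for gradient cycles. We arrange that two copies of a Newton polytope cancel in $\DD(f)$, although Morse theory still detects them in every smoothing of $f$. The tropical sections of \cite{Hic20} are used, but none of its Floer theory.

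\subsection{Summary of Results}

Section \ref{sec:background} recalls gradient cycles and describes them for tropical polynomials.

In Section \ref{sec:construction} we combine five tropical sections to obtain a function $\kappa$ on $\RR^3$ with a \emph{hidden vertex}. The cycle $\DD(\kappa)$ has no mass over this vertex. On $\RR\times\RR^3$ the vertex becomes a line, and we can add large oscillations along the line at almost no cost in mass. Section \ref{sec:obstruction} shows that a smooth approximation must pay for all of these oscillations. Together these sections give our main result.

\begin{maintheorem}\label{thm:A}
For every $n\geq4$ there is a Lipschitz Monge--Amp\`ere function $F:\RR^n\to\RR$ which has no strong approximation on any neighborhood of the origin.

Furthermore, $F$ is a uniform limit of differences of convex functions whose gradient cycles converge to $\DD(F)$ locally in mass.
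\end{maintheorem}

Thus the strongly approximable functions are not closed even under convergence of their cycles in mass. Since $F$ is Lipschitz, it is a counterexample for the definitions of both \cite{Fu89} and \cite{Jer10}.

The obstruction is obtained by counting critical points of $f-a\cdot z$ and integrating over $a$. This method goes back to Chern and Lashof \cite{CL58}. Kuiper used homological counts of this kind for polyhedra \cite{Kui71}, and their stability under uniform perturbation is applied to Lagrangian volume in \cite{CGG}.

In Section \ref{sec:sobolev} we show that the failure persists for Sobolev functions, and that it need not be confined to a small set.

\begin{maintheorem}\label{thm:B}
Let $d$ be odd, with $3\leq d\leq n-1$. There is a Lipschitz Monge--Amp\`ere function on $\RR^n$ which lies in $W^{2,p}$ for every $1\leq p<d$, and which has no strong approximation on any nonempty open set.
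\end{maintheorem}

For even $n$ this covers every $p<n-1$, whereas no counterexample lies in $W^{2,n}_{loc}$. Our methods do not decide the dimensions $n=2$ and $n=3$. The analytic lemmas used in Section \ref{sec:obstruction} are proved in Appendix \ref{app:uniform}.

\section{Background: Gradient Cycles and Tropical Sections}\label{sec:background}

\subsection{Gradient Cycles}

Let $U\subset\RR^n$ be open. We use coordinates $(z,p)$ on $T^*U=U\times\RR^n$, with projection $\pi(z,p)=z$ and symplectic form $\omega=\sum dz_i\wedge dp_i$. For currents we follow \cite{Fed69}. The mass measure of $T$ is $\|T\|$, and its total mass is $\MM(T)$.

\begin{definition}[\cite{Fu89}]\label{def:MA}
A locally Lipschitz function $f:U\to\RR$ is \emph{Monge--Amp\`ere} if there is a locally integer rectifiable $n$-current $T$ on $T^*U$ with the following properties.
\begin{itemize}
\item \emph{Closed:} $\partial T=0$.
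\item \emph{Lagrangian:} $T(\omega\wedge\alpha)=0$ for every compactly supported $(n-2)$-form $\alpha$.
\item \emph{Proper:} $\pi$ is proper on the support of $T$.
\item \emph{Graph property:} for every $\theta\in C_c^\infty(T^*U)$,
\[
T(\theta\,dz_1\wedge\dots\wedge dz_n)=\int_U\theta(z,\nabla f(z))\,dz.
\]
\end{itemize}
\end{definition}

Fu proved that $f$ admits at most one such $T$ \cite{Fu89}. We call it the \emph{gradient cycle} $\DD(f)$.

\begin{definition}
For $f\in C^2(U)$ and $K\subset U$, set
\[
\mu(f;K):=\sum_{|I|=|J|}\int_K|\det(D^2f)_{IJ}|\,dz.
\]
The sum is over all minors, and the empty minor equals $1$. A \emph{strong approximation} of $f$ on $U$ is a sequence $f_\nu\in C^2(U)$ such that $f_\nu\to f$ in $L^1_{loc}(U)$ and $\sup_\nu\mu(f_\nu;K)<\infty$ for every compact $K\subset U$.
\end{definition}

A minor of a sum of two matrices expands into products of minors of the summands. Hence for smooth $u$,
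\begin{equation}\label{eq:addsmooth}
\mu(f+u;K)\leq C\,\mu(f;K),
\end{equation}
where $C$ depends only on $n$ and $\sup_K|D^2u|$.

We will use three operations on gradient cycles.

\begin{lemma}\label{lem:operations}
Let $f$ and $f_0,f_1,\dots$ be Monge--Amp\`ere functions on $\RR^n$.
\begin{enumerate}
\item[(a)] If $u$ is smooth, then $\DD(f+u)=(\Theta_u)_\#\DD(f)$, where $\Theta_u(z,p)=(z,p+\nabla u(z))$.
\item[(b)] The pullback of $f$ to $\RR^m\times\RR^n$ is Monge--Amp\`ere. Its cycle is the product of the zero section of $T^*\RR^m$ with $\DD(f)$.
\item[(c)] Suppose that $f_j\to f_\infty$ in $W^{1,\infty}_{loc}$ and $\sum_j\MM(\DD(f_j)-\DD(f_{j-1}))<\infty$. Suppose also that all the $\DD(f_j)$ are supported in one closed set on which $\pi$ is proper. Then $f_\infty$ is Monge--Amp\`ere, and $\DD(f_j)\to\DD(f_\infty)$ in mass.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Theta_u$ is a symplectomorphism covering the identity, which gives (a). Part (b) follows from Fubini's theorem. For (c), integer rectifiable currents are complete in the mass norm, so the cycles converge to a locally integer rectifiable current. The first three properties pass to the limit, and the graph property follows by dominated convergence.
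\end{proof}

\subsection{Tropical Lagrangian Sections}

We only need homogeneous tropical polynomials. For a finite set $E\subset\ZZ^d$, write
\[
\phi(w)=\min_{v\in E}v\cdot w,\qquad \phi^*(w):=-\phi(-w)=\max_{v\in E}v\cdot w.
\]
Both functions have the same \emph{Newton polytope} $\Delta_\phi$, the convex hull of $E$. Let $[\Delta_\phi]$ be the $d$-current of integration over $\{0\}\times\Delta_\phi$, oriented by $dp_1\wedge\dots\wedge dp_d$. It is zero if $\dim\Delta_\phi<d$. We write $T|_0$ for the restriction of a current $T$ to the fiber $\{0\}\times\RR^d$.

The cycles in the next proposition are the unsmoothed versions of the tropical sections used in \cite{Hic20}.

\begin{prop}\label{prop:sections}
The functions $\phi$ and $\phi^*$ are Monge--Amp\`ere, and
\[
\DD(\phi^*)|_0=[\Delta_\phi],\qquad \DD(\phi)|_0=(-1)^d[\Delta_\phi].
\]
\end{prop}
\begin{proof}
For a face $Y$ of $\Delta_\phi$, let $\sigma_Y$ be its outer normal cone. The graph of the subdifferential of $\phi^*$ is
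\[
\Gamma=\bigcup_Y\sigma_Y\times Y.
\]
The factors of each cell are orthogonal and have complementary dimensions, so each cell is Lagrangian. By Minty's theorem \cite{Min62}, the map $(w,p)\mapsto w+p$ is a bi-Lipschitz homeomorphism from $\Gamma$ to $\RR^d$. We orient $\Gamma$ by this map and obtain a cycle.

If $Y$ is a vertex, its cell is oriented by $dw_1\wedge\dots\wedge dw_d$. This form vanishes on all other cells, so the graph property holds. The only cell with mass in the fiber over $0$ is $\{0\}\times\Delta_\phi$, in the case $\dim\Delta_\phi=d$. That cell is oriented by $dp_1\wedge\dots\wedge dp_d$.

Now let $\iota(w,p)=(-w,p)$. Since $\nabla\phi(w)=\nabla\phi^*(-w)$, we have $\DD(\phi)=(-1)^d\iota_\#\DD(\phi^*)$. The second formula follows because $\iota$ fixes the fiber over $0$ pointwise.
\end{proof}

\section{Construction of the Function $F$}\label{sec:construction}

We first cancel two Newton polytopes against each other, and then exploit the mass which this saves.

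\begin{notation}
From now on $d\geq3$ is odd, and $w=(t,y)\in\RR\times\RR^{d-1}$. We write $|\cdot|$ for the Euclidean norm and $\|y\|=\sum|y_i|$. For Theorem \ref{thm:A} it suffices to take $d=3$.
\end{notation}

\subsection{Hidden Vertices}

\begin{definition}\label{def:hidden}
A Lipschitz Monge--Amp\`ere function $\kappa:\RR^d\to\RR$ has a \emph{hidden vertex} if
\begin{itemize}
\item[(H1)] $\DD(\kappa)|_0=0$;
\item[(H2)] $\kappa(t,0)=t$ for all $t$, and $\kappa(t,y)=0$ whenever $\|y\|\geq|t|$.
\end{itemize}
\end{definition}

\begin{prop}\label{prop:hidden}
The piecewise linear function
\[
\kappa(t,y)=\operatorname{median}\big(0,\ t-\|y\|,\ t+\|y\|\big)
\]
is a difference of convex functions and has a hidden vertex.
\end{prop}
\begin{proof}
Property (H2) is immediate. Consider the tropical polynomials
\[
\phi=t-\|y\|=\min_{s\in\{\pm1\}^{d-1}}(t+s\cdot y),\qquad \psi=\min(0,\phi).
\]
Then $\phi^*=t+\|y\|\geq\phi$ and $\psi^*=\max(0,\phi^*)$. So $\psi\leq\kappa\leq\psi^*$ is the increasing rearrangement of the three functions $0,\phi,\phi^*$. In particular $\kappa=(2t-\psi)-\psi^*$ is a difference of convex functions.

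Define
\begin{equation}\label{eq:five}
T=\DD(0)+\DD(\phi)+\DD(\phi^*)-\DD(\psi)-\DD(\psi^*).
\end{equation}
This current is closed, Lagrangian and proper. At almost every point the values $0,\phi,\phi^*$ are distinct. Near such a point, the sections of $\psi$ and $\psi^*$ overlap with two of the first three sections and cancel them. The section which remains is that of $\kappa$. Thus $T$ has the graph property for $\kappa$, and $T=\DD(\kappa)$.

The Newton polytopes of $0$ and $\phi$ have dimension less than $d$. By Proposition \ref{prop:sections},
\[
\DD(\kappa)|_0=-(-1)^d[\Delta_\psi]-[\Delta_\psi]=0,
\]
since $d$ is odd.
\end{proof}

\begin{example}
The following picture motivates Section \ref{sec:obstruction}, although it is not needed for the proofs. Take $d=3$ and $b=(\tfrac12,0,0)$, an interior point of the pyramid $\Delta_\psi$. The function $\kappa-b\cdot w$ is negative on the two cones
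\[
\{t<0,\ \|y\|<|t|/2\}\quad\text{and}\quad\{t>0,\ \|y\|>t/2\}.
\]
These meet the unit sphere in a disk and an annulus. Their union has Euler characteristic $1$, as it would at a regular point, which agrees with (H1). Its reduced homology, however, is nonzero in degrees $0$ and $1$. So the vertex behaves like two critical points, of indices $1$ and $2$, which cannot be cancelled against each other.
\end{example}

\subsection{Oscillation Along a Hidden Line}\label{subsec:oscillation}

Let $\kappa$ be any function with a hidden vertex. We regard it as a function of $z=(x,w)\in\RR\times\RR^d$ which does not depend on $x$. By (H1), the mass
\[
m(\epsilon):=\|\DD(\kappa)\|\big(\{|w|\leq\epsilon\}\times\RR^d\big),
\]
computed in $T^*\RR^d$, tends to zero with $\epsilon$.

Fix a smooth function $\chi:\RR^d\to[0,1]$ which equals $1$ on $\{|w|\leq\frac12\}$ and is supported in $\{|w|<1\}$. For $j\geq1$ let $I_j=(2^{-j-1},2^{-j})$, and let $I_j'$ be its closed middle half. Choose a smooth function $\beta_j:\RR\to[0,1]$ which equals $1$ on $I'_j$ and is supported in $I_j$. We set
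\[
\varphi_j(x)=A_j\eta_j^2\,\beta_j(x)\cos(x/\eta_j),\qquad u_j(x,w)=\varphi_j(x)\,\chi(w/\epsilon_j).
\]

The three parameters are chosen in order. First, let $A_j=j/|I_j'|$. Second, choose $\epsilon_j>0$ so that
\begin{equation}\label{eq:eps}
A_j\epsilon_j\leq1,\qquad A_j\,m(\epsilon_j)\leq1.
\end{equation}
With these fixed, letting $\eta_j\to0$ gives
\[
\varphi_j=O(\eta_j^2),\qquad\varphi_j'=O(\eta_j),\qquad|\varphi_j''|\leq A_j+O(\eta_j).
\]
So, third, we may choose $\eta_j>0$ small enough that the following hold.
\begin{itemize}
\item[(P1)] $|\partial_x^2u_j|\leq2A_j$, and every other second derivative of $u_j$ has absolute value at most $1$.
\item[(P2)] $\|u_j\|_{C^1}\leq2^{-j}$ and $|\varphi_j|\leq\epsilon_j/16$.
\item[(P3)] $A_j\eta_j\leq\frac12$ and $\eta_j\leq|I_j'|/100$.
\end{itemize}

\begin{definition}
The \emph{oscillating extension} of $\kappa$ is the function
\[
F(x,w)=\kappa(w)+\sum_{j\geq1}u_j(x,w)
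\]
on $\RR^{d+1}$. We write $F_j=\kappa+u_1+\dots+u_j$ for the partial sums.
\end{definition}

\begin{prop}\label{prop:MA}
The function $F$ is Lipschitz and Monge--Amp\`ere, and $\DD(F_j)\to\DD(F)$ in mass. The difference $F-\kappa$ lies in $C^1\cap W^{2,d}$ and is smooth away from the origin.
\end{prop}
\begin{proof}
The supports of the $u_j$ are disjoint and shrink to the origin. By (P2) their sum converges in $C^1$. By (P1) and \eqref{eq:eps},
\[
\int|D^2u_j|^d\leq C(A_j\epsilon_j)^d|I_j|\leq C2^{-j},
\]
so it also converges in $W^{2,d}$. Here and below $C$ depends only on $d$.

Let $T=\DD(F_0)$, which is the product of a line with the cycle of $\kappa$ in $T^*\RR^d$. As the supports are disjoint, Lemma \ref{lem:operations} gives
\[
S_j:=\DD(F_j)-\DD(F_{j-1})=(\Theta_{u_j})_\#T-T.
\]
This current lies over $\supp u_j$, and the mass of $T$ over that set is at most $|I_j|\,m(\epsilon_j)$.

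By (P1), the differential of $\Theta_{u_j}$ has the form $L+R$, where $\|L\|\leq C$, $\|R\|\leq2A_j$, and $R$ has rank at most one. Expand the action of $L+R$ on a wedge of $d+1$ orthonormal vectors. Every term containing two factors from the image of $R$ vanishes. Hence $\Theta_{u_j}$ multiplies $(d+1)$-dimensional area by at most $CA_j$. Using \eqref{eq:eps} again,
\[
\MM(S_j)\leq CA_j\,|I_j|\,m(\epsilon_j)\leq C2^{-j}.
\]
The support of each $\DD(F_j)$ lies within fiberwise distance $1$ of the support of $T$. Lemma \ref{lem:operations}(c) now applies.
\end{proof}

\section{Non-approximability of $F$}\label{sec:obstruction}

So far we have used only (H1). We now use (H2) to prove the following.

\begin{theorem}\label{thm:obstruction}
Let $F$ be the oscillating extension of a function with a hidden vertex. Then $F$ has no strong approximation on any neighborhood of the origin in $\RR^{d+1}$.
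\end{theorem}

The plan is to show that each period of $\varphi_j$ forces a critical point on every nearby smooth function, after a suitable linear tilt. Integrating over the tilts then bounds the Hessian minors from below.

\subsection{Non-approximability: Preliminary Lemmas}

The first lemma improves the mode of convergence. Its proof is in Appendix \ref{app:uniform}.

\begin{lemma}\label{lem:uniform}
A strong approximation of a continuous function converges locally uniformly.
\end{lemma}

The second relates $\mu$ to numbers of critical points.

\begin{lemma}\label{lem:count}
Let $B\subset\RR^n$ be a closed ball and let $P$ be smooth. There is a constant $C_P$ such that for every $f\in C^2(B)$,
\[
\int_{\RR^n}\#\{z\in B\;|\;\nabla(f+P)(z)=a\}\,da\leq C_P\,\mu(f;B).
\]
\end{lemma}
\begin{proof}
By the area formula the left side equals $\int_B|\det D^2(f+P)|$. Apply \eqref{eq:addsmooth}.
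\end{proof}

The third is a linking argument of mountain pass type. Let $S=[x_-,x_+]\times\{0\}\subset\RR^2$ be a segment, with endpoints $e_\pm$.

\begin{lemma}\label{lem:link}
Let $B$ be a closed ball and $c\in\RR$. Let $G:B\to\RR$, $\Pi:B\to\RR^2$ and $\gamma:[-1,1]\to B$ be continuous, and suppose that:
\begin{enumerate}
\item[(i)] $G\geq c$ on $\Pi^{-1}(S)$, and $G>c$ on $\partial B\cup\Pi^{-1}(\{e_-,e_+\})$;
\item[(ii)] $G\leq c$ along $\gamma$, and $G<c$ at the endpoints of $\gamma$;
\item[(iii)] $\Pi\circ\gamma$ injectively parameterizes a vertical segment which crosses the interior of $S$.
\end{enumerate}
Then for every $\delta>0$, each $g\in C^2(B)$ which is uniformly close enough to $G$ has a critical value in $[c-\delta,c+\delta]$.
\end{lemma}
\begin{proof}
By compactness we may shrink $\delta$ so that the strict inequalities in (i) and (ii) hold with margin $2\delta$. Suppose that $|g-G|<\delta$. Then:
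\begin{itemize}
\item the set $X_+=\{g\leq c+\delta\}$ contains $\gamma$, and is disjoint from $\partial B\cup\Pi^{-1}(\{e_-,e_+\})$;
\item the set $X_-=\{g\leq c-\delta\}$ contains the endpoints of $\gamma$, and is disjoint from $\Pi^{-1}(S)$.
\end{itemize}
Assume that $g$ has no critical value in $[c-\delta,c+\delta]$. As $X_+$ is compact and lies in the interior of $B$, the gradient flow of $g$ gives a strong deformation retraction of $X_+$ onto $X_-$. So $\gamma$ is homotopic in $X_+$, relative to its endpoints, to a path $\gamma'$ in $X_-$.

The loop formed by $\Pi\circ\gamma$ and the reverse of $\Pi\circ\gamma'$ is then contractible in $\RR^2\setminus\{e_-,e_+\}$. On the other hand it crosses $S$ exactly once, so its winding numbers about $e_-$ and $e_+$ differ by one. This is a contradiction.
\end{proof}

\subsection{Non-approximability: The Proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
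Suppose that $f_\nu$ is a strong approximation of $F$ on a neighborhood of the ball $B=\{|z|\leq3\rho\}$. By Lemma \ref{lem:uniform}, $f_\nu\to F$ uniformly on $B$. Choose a smooth function $P\geq0$ which vanishes on $\{|z|\leq2\rho\}$, and which is so large on $\partial B$ that
\[
G_a:=F+P-a\cdot z>1\quad\text{on }\partial B\qquad\text{whenever }|a|\leq2.
\]
Let $\Omega\subset\RR^d$ be the ball of radius $\frac1{10}$ about $(\frac12,0,\dots,0)$. Fix $j$ with $2^{-j}<\rho$, and fix a tilt
\begin{equation}\label{eq:tilts}
a=(a_0,b)\in(0,A_j\eta_j)\times\Omega.
\end{equation}

\emph{Step 1: local minima on the line.}
Let $h(x)=\varphi_j(x)-a_0x$. On $I'_j$ we have
\[
h'(x)=-A_j\eta_j\sin(x/\eta_j)-a_0.
\]
Since $0<a_0<A_j\eta_j$, the function $h$ has one strict local minimum in each period $2\pi\eta_j$. The values at successive minima differ by $2\pi\eta_ja_0$, so they are pairwise distinct. By (P3), the number of these minima in the interior of $I_j'$ is at least
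\[
\frac{|I_j'|}{2\pi\eta_j}-1\geq N_j:=\frac{|I_j'|}{7\eta_j}.
\]

\emph{Step 2: each minimum forces a critical value.}
Let $x_0$ be one of these minima, and put $c=h(x_0)$. By (P2), $c<1$. Choose $x_-<x_0<x_+$ in $I_j'$ so that $h\geq c$ on $[x_-,x_+]$ and $h(x_\pm)>c$. For $x\in I_j$ we have
\[
G_a(x,w)=h(x)+\big(\kappa(w)-b\cdot w\big)+\varphi_j(x)\big(\chi(w/\epsilon_j)-1\big)+P(x,w).
\]
The third term vanishes when $|w|\leq\epsilon_j/2$. By (P2), its absolute value is therefore at most $|w|/8$ everywhere.

Define $\Pi(x,t,y)=(x,\,t+\|y\|)$. Where $t+\|y\|=0$, we have $\kappa(w)=0$ by (H2), and $|w|\leq\sqrt2\,|t|$. So on this set
\[
\kappa(w)-b\cdot w\geq\frac{|t|}2-\frac{|w|}{10}\geq\frac{|w|}4.
\]
Hence $G_a(x,w)\geq h(x)$ on $\Pi^{-1}(S)$, which gives condition (i) of Lemma \ref{lem:link}.

Next define $\gamma(s)=(x_0,w(s))$, where
\[
w(s)=\begin{cases}\rho s\,(1,0,0,\dots,0)&\text{if }s\leq0,\\[2pt] \frac{\rho s}{\sqrt2}\,(1,1,0,\dots,0)&\text{if }s\geq0.\end{cases}
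\]
By (H2), $\kappa(w)=-|w|$ on the first ray and $\kappa(w)=0$ on the second. On these rays the quantity $\kappa(w)-b\cdot w$ is at most
\[
\Big(-1+\frac12+\frac1{10}\Big)|w|\qquad\text{and}\qquad\Big(-\frac1{2\sqrt2}+\frac1{10}\Big)|w|
\]
respectively. Both bounds are at most $-|w|/4$. The function $P$ vanishes along $\gamma$, so
\[
G_a(\gamma(s))\leq c-\rho|s|/8.
\]
This gives condition (ii). Finally, $\Pi(\gamma(s))$ equals $(x_0,\rho s)$ for $s\leq0$ and $(x_0,\sqrt2\rho s)$ for $s\geq0$, which gives (iii).

By Lemma \ref{lem:link}, for each $\delta>0$ and all large $\nu$, the function $f_\nu+P-a\cdot z$ has a critical value within $\delta$ of $h(x_0)$.

\emph{Step 3: integration over the tilts.}
The finitely many values $h(x_0)$ are distinct. Taking $\delta$ smaller than half of each gap between them, we obtain
\[
\liminf_{\nu\to\infty}\#\{z\in B\;|\;\nabla(f_\nu+P)(z)=a\}\geq N_j
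\]
for every $a$ as in \eqref{eq:tilts}. Lemma \ref{lem:count} and Fatou's lemma give
\[
C_P\sup_\nu\mu(f_\nu;B)\geq N_j\cdot A_j\eta_j\cdot\vol(\Omega)=\frac j7\vol(\Omega).
\]
The left side is finite and does not depend on $j$. Letting $j\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $d=3$ and the function $\kappa$ of Proposition \ref{prop:hidden}. Each $F_j$ is a difference of convex functions, because $\kappa$ is one and $F_j-\kappa$ is smooth with compact support. For $n=4$ the theorem now follows from Proposition \ref{prop:MA} and Theorem \ref{thm:obstruction}.

For $n>4$, pull $F$ back to $\RR^4\times\RR^{n-4}$ and use Lemma \ref{lem:operations}(b). By Lemma \ref{lem:slice}, a strong approximation of the pullback near the origin would yield one of $F$ on some slice $\RR^4\times\{z''\}$.
\end{proof}

\section{Sobolev and Nowhere Approximable Examples}\label{sec:sobolev}

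\subsection{Hidden Vertices with an Isolated Singularity}

The cancellation in \eqref{eq:five} reflects the fact that $\kappa$ is odd, so that $\nabla\kappa$ takes the same value on opposite rays. This is familiar from the theory of projective hedgehogs \cite{LLR88}. It allows us to remove all the singularities of $\kappa$ except the vertex. We parameterize the graph by a real blow-up, as Matessi does for the Lagrangian pair of pants \cite{Mat18}.

\begin{prop}\label{prop:smoothhidden}
Let $D=\{\xi\in\RR^{d-1}\;|\;\|\xi\|\leq1\}$. Let $g$ be a smooth function supported in the interior of $D$, with $g(0)=1$. Then
\[
\kappa(t,y)=t\,g(y/t)\quad(t\neq0),\qquad\kappa(0,y)=0
\]
has a hidden vertex. It is smooth on $\RR^d\setminus\{0\}$ and lies in $W^{2,p}_{loc}$ for $p<d$. Its gradient cycle is integration over the graph of $\nabla\kappa$ on $\RR^d\setminus\{0\}$.
\end{prop}
\begin{proof}
Smoothness and (H2) are clear. Since $\kappa$ is homogeneous of degree one, $\nabla\kappa$ is bounded and $|D^2\kappa|=O(1/|w|)$. So $\kappa$ is Lipschitz and lies in $W^{2,p}_{loc}$ for $p<d$.

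Consider the smooth proper map
\[
\Phi_g:\RR\times D\to T^*\RR^d,\qquad(t,\xi)\mapsto\big((t,t\xi),\ (g(\xi)-\xi\cdot\nabla g(\xi),\nabla g(\xi))\big).
\]
For $t\neq0$ it parameterizes the graph of $\nabla\kappa$ over the double cone $\{\|y\|\leq|t|\}$. The Jacobian of $\pi\circ\Phi_g$ is $t^{d-1}$. As $d$ is odd, this is positive on both halves of the cone. Let $\Phi_0$ be the corresponding map for the zero function, and set
\[
T=\DD(0)-(\Phi_0)_\#[\RR\times D]+(\Phi_g)_\#[\RR\times D].
\]
The first two terms cancel over the double cone, and the set $\{t=0\}$ contributes no mass. So $T$ is integration over the graph of $\nabla\kappa$ on $\RR^d\setminus\{0\}$. In particular it is Lagrangian and proper, it has the graph property, and $T|_0=0$. It is closed because $\Phi_g=\Phi_0$ near $\RR\times\partial D$.
\end{proof}

\subsection{Failure on Every Open Set}

\begin{proof}[Proof of Theorem \ref{thm:B}]
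Let $F$ be the oscillating extension of the function in Proposition \ref{prop:smoothhidden}, pulled back to $\RR^n$. By Proposition \ref{prop:MA}, $F$ lies in $W^{2,p}_{loc}$ for $p<d$ and is smooth off the subspace $\{w=0\}$. The cycles $\DD(F_j)$ have no mass over that subspace, so neither does their limit. Thus $\DD(F)$ is integration over the graph of $\nabla F$ on $\{w\neq0\}$. By Theorem \ref{thm:obstruction} and Lemma \ref{lem:slice}, $F$ has no strong approximation near the origin.

We first make the support compact. Let $\zeta$ be smooth, supported in the unit ball, and equal to $1$ near the origin. Put $V=\zeta F$. The locally Lipschitz map
\[
(z,p)\mapsto\big(z,\ \zeta(z)p+F(z)\nabla\zeta(z)\big)
\]
is proper on the support of $\DD(F)$, and takes the graph of $\nabla F$ to the graph of $\nabla V$. The latter graph is therefore a cycle, and $V$ is Monge--Amp\`ere.

For an open ball $B$, define
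\[
\bar\mu(f;B)=\inf\Big\{\liminf_\nu\mu(f_\nu;B)\;\Big|\;f_\nu\in C^2(B),\ f_\nu\to f\text{ in }L^1(B)\Big\}.
\]
A diagonal argument shows that $\bar\mu(\,\cdot\,;B)$ is lower semicontinuous on $L^1(B)$. Choose a sequence $B_1,B_2,\dots$ in which every ball with rational center and radius occurs infinitely often.

We inductively construct Monge--Amp\`ere functions $H_l$, starting with $H_0=0$. Each will be smooth off a closed null set, with cycle given by the graph of its gradient. Choose a point $z_l\in B_l$ near which $H_{l-1}$ agrees with a smooth compactly supported function $q$. For small $r_l>0$, set
\[
v_l(z)=r_l^2\,V\big((z-z_l)/r_l\big),\qquad H_l=H_{l-1}+v_l.
\]
Then $H_l$ is Monge--Amp\`ere, with
\[
\DD(H_l)-\DD(H_{l-1})=(\Theta_q)_\#\big(\DD(v_l)-\DD(0)\big).
\]
The current $\DD(v_l)-\DD(0)$ is the image of $\DD(V)-\DD(0)$ under a homothety of ratio $r_l$. So the displayed current has mass $O(r_l^n)$.

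We have $\bar\mu(H_l;B_l)=\infty$. Otherwise, subtracting $q$ and rescaling would give a strong approximation of $F$ near the origin, by \eqref{eq:addsmooth}. By lower semicontinuity there is then $\delta_l>0$ such that
\[
\sup|f-H_l|\leq\delta_l\quad\Longrightarrow\quad\bar\mu(f;B_l)>l.
\]
At stage $l$ we take $r_l\leq2^{-l}$ so small that
\[
\MM\big(\DD(H_l)-\DD(H_{l-1})\big)\leq2^{-l},\qquad\sup|v_l|\leq2^{-l}\delta_i\ \text{ for all }i<l.
\]

Since $\sup|\nabla v_l|=O(r_l)$ and $\|D^2v_l\|_{L^p}=r_l^{n/p}\|D^2V\|_{L^p}$, the sum $H=\sum_lv_l$ converges in $W^{1,\infty}$, and in $W^{2,p}$ for every $p<d$. By Lemma \ref{lem:operations}(c), $H$ is Monge--Amp\`ere. We have $\sup|H-H_l|\leq\delta_l$, so $\bar\mu(H;B_l)>l$ for all $l$. Therefore $\bar\mu(H;B)=\infty$ for every rational ball $B$, and $H$ has no strong approximation on any nonempty open set.
\end{proof}

The construction needs three variables for the hidden vertex and one for the oscillation. When $d=2$, the two Newton polytopes in \eqref{eq:five} add instead of cancelling. We therefore leave the following open.

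\begin{question}
Is every Monge--Amp\`ere function of two or three variables strongly approximable?
\end{question}

\appendix
\section{Slicing and Uniform Convergence}\label{app:uniform}

Here we prove Lemma \ref{lem:uniform}. The argument combines slicing with the Alexandrov maximum principle, in the spirit of \cite{Fu11}. A \emph{box} is a product of compact intervals.

\begin{lemma}\label{lem:slice}
Let $f_\nu$ be a strong approximation of a continuous function $f$ on $U$, and let $Q'\times Q''\subset U$ be a box. For almost every $z''\in Q''$, some subsequence of $f_\nu(\,\cdot\,,z'')$ is a strong approximation of $f(\,\cdot\,,z'')$ on the interior of $Q'$.
\end{lemma}
\begin{proof}
Pass to a subsequence for which $\sum_\nu\|f_\nu-f\|_{L^1(Q'\times Q'')}<\infty$. Then $f_\nu(\,\cdot\,,z'')\to f(\,\cdot\,,z'')$ in $L^1(Q')$ for almost every $z''$. The Hessian minors of a slice are among those of $f_\nu$. By Fatou's lemma, $\liminf_\nu\mu(f_\nu(\,\cdot\,,z'');Q')$ is therefore finite for almost every $z''$.
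\end{proof}

\begin{lemma}\label{lem:ABP}
Let $Q\subset\RR^n$ be a box of diameter $r$, and let $c_n$ be the volume of the unit ball. If $v\in C^2(Q)$ and $\int_Q|\det D^2v|\leq M$, then
\[
\min_{\partial Q}v-r(M/c_n)^{1/n}\leq v\leq\max_{\partial Q}v+r(M/c_n)^{1/n}.
\]
\end{lemma}
\begin{proof}
Suppose that $s=\min_{\partial Q}v-\min_Qv>0$. For $|a|<s/r$, the function $v-a\cdot z$ attains its minimum in the interior of $Q$. So $\nabla v(Q)$ contains a ball of radius $s/r$, and $c_n(s/r)^n\leq M$. The other inequality follows by applying this to $-v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
We induct on $n$, the case $n=0$ being trivial. Suppose that the convergence $f_\nu\to f$ is not locally uniform. After passing to a subsequence, there are $\epsilon>0$ and points $z_\nu\to z_\infty\in U$ with $|f_\nu(z_\nu)-f(z_\infty)|\geq\epsilon$.

Fix a box $Q_0\subset U$ containing $z_\infty$ in its interior, and let $M=\sup_\nu\mu(f_\nu;Q_0)$. We apply Lemma \ref{lem:slice} a total of $2n$ times, passing to a subsequence each time. This gives $2n$ coordinate hyperplanes on which $f_\nu$ restricts to a strong approximation inside the interior of $Q_0$. We can choose them to bound a box $Q$ around $z_\infty$ of arbitrarily small diameter $r$.

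By the inductive hypothesis, $f_\nu\to f$ uniformly on $\partial Q$. Lemma \ref{lem:ABP} then gives
\[
\limsup_\nu|f_\nu(z_\nu)-f(z_\infty)|\leq\osc_Qf+r(M/c_n)^{1/n}.
\]
For small $r$ the right side is less than $\epsilon$, which is a contradiction.
\end{proof}

\end{document}
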